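\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\allowdisplaybreaks

\begin{document}

\title[Global Stability in a Biofilm Model]{Global Stability in a Biofilm Reactor Model with Wall Attachment at Arbitrary Dilution Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A chemostat with suspended bacteria, a one-dimensional biofilm, and thermodynamic growth inhibition is considered. If the death rates of the bacteria lie below an explicit bound, linear instability of the washout equilibrium is shown to imply that there is exactly one persistence equilibrium and that it is asymptotically stable. For linear detachment it attracts every solution with nonzero initial biomass. The dilution rate, the attachment rate, and the influent concentration are arbitrary. Further criteria, which do not require small death rates, contain the recent stability theorems of Nik and Walker. Examples show that uniqueness and stability can both fail for unrestricted parameters.
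\end{abstract}

\keywords{Biofilm, persistence equilibrium, global stability, second compound matrix}
\subjclass[2020]{37N25, 92D25, 34D23}
\maketitle

\section{Introduction}

Bacteria in a stirred tank live partly in suspension and partly in a biofilm on the wall. Attached cells escape the outflow, but nutrients reach them only by diffusion. Since cells move between the two habitats, neither population can be studied alone, and the global dynamics is delicate even if the wall population has no spatial structure~\cite{PW}.

We study the model of Gaebler, Hughes, and Eberl~\cite{GHE}, which builds on~\cite{ME}, in the notation of~\cite{NW}. In a biofilm of thickness $h=h(t)$, the concentrations $c_1$ of the substrate and $c_2$ of an inhibiting product satisfy
\begin{subequations}\label{C}
\begin{equation}\label{Cc}
\kappa_1\partial_z^2c_1=r(c_1,c_2)=-\kappa_2\partial_z^2c_2\ \text{ in }(0,h),\qquad \partial_zc_i(0)=0,\quad c_i(h)=S_i .
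\end{equation}
The thickness, the bulk concentrations $S_1,S_2$, and the suspended biomass $Q$ evolve according to
\begin{align}
h'&=k_1\int_0^h r(c_1,c_2)\,\rd z-bh+\frac{\alpha}{\beta}Q-d(h)h,\\
S_1'&=D(S^*-S_1)-r(S_1,S_2)Q-\beta\int_0^h r(c_1,c_2)\,\rd z,\\
S_2'&=-DS_2+r(S_1,S_2)Q+\beta\int_0^h r(c_1,c_2)\,\rd z,\\
Q'&=\big(k_1r(S_1,S_2)-k_2-\alpha\big)Q+\beta d(h)h,
\end{align}
\end{subequations}
with initial value $(h^0,S_1^0,S_2^0,Q^0)\in\R_+^4$. All constants are positive. Here $D$, $\alpha$, and $d$ are the rates of dilution, attachment, and detachment, and $b$ is the death rate in the biofilm. In applications, $k_2-D$ is the death rate of suspended cells. The standard choices are
\begin{equation}\label{kin}
k_1r(S_1,S_2)=\frac{\mu\,(S_1-\Gamma S_2)_+}{K+S_1},\qquad d(h)=\delta h .
\end{equation}
We set
\[
\rho:=k_1r(S^*,0),\qquad A_0:=\begin{pmatrix}\rho-b-d(0)&\alpha\\ d(0)&\rho-k_2-\alpha\end{pmatrix},
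\]
and denote the larger eigenvalue of $A_0$ by $\lambda_+$. The washout equilibrium $(0,S^*,0,0)$ is linearly unstable precisely if $\lambda_+>0$. Any other equilibrium is called a persistence equilibrium.

As reported in~\cite{NW}, simulations led to the conjecture \cite[Conjecture~1]{GHE} that there is then a unique stable persistence equilibrium. The closest results are due to Nik and Walker~\cite{NW}, who treated a one-substrate model in~\cite{NW1}. They prove existence, uniqueness, and uniform persistence if
\begin{equation}\label{old1}
\rho\le k_2,\qquad \Big(k_1r\big(S^*,(1-\tfrac{\kappa_1}{\kappa_2})S^*\big)-b\Big)(\alpha+k_2-\rho)>(k_2-\rho)d(0).
\end{equation}
They obtain local stability if also $\rho\le2\alpha$, and global stability if~\eqref{old1} is supplemented by
\begin{equation}\label{old2}
\rho\le 2\alpha,\qquad \rho<D+b,\qquad 4\rho<\alpha+b+k_2 .
\end{equation}
Thus removal and attachment both have to be fast compared with growth. The usual operating range $\rho>k_2$ of a chemostat, where suspended cells could survive without a wall, is not covered.

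Our main objective is to remove these restrictions. For $k_2=D+b$ the result reads as follows (Corollary~\ref{cor}).
\begin{quote}
\emph{Let $d(h)=\delta h$, and let $r$, $S^*$, $D$, $\alpha$, $\beta$, $\delta$, $k_1$, $\kappa_1$, $\kappa_2$ be arbitrary. There is an explicit $b_0>0$, depending on these data, such that the following holds for $b\le b_0$. If $\lambda_+\le0$, the washout equilibrium is globally asymptotically stable. If $\lambda_+>0$, there is a unique persistence equilibrium; it is stable and attracts all solutions with $(h^0,Q^0)\neq(0,0)$.}
\end{quote}
Uniqueness and local stability hold in this range for general $d$. Without any smallness of the death rates, we prove for $\lambda_+>0$:
\begin{itemize}
\item existence and uniform persistence, with no further condition;
\item uniqueness if $\rho\le k_2$, and local stability if also $\rho\le\max\{D+b,4\alpha\}$;
\item global stability for linear detachment if $\rho\le\min\{D,k_2\}$, and for general $d$ under conditions strictly weaker than \eqref{old1}--\eqref{old2}.
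\end{itemize}
Some restriction is necessary. For~\eqref{kin} with $k_2=D+b$ there can be three persistence equilibria, so the conjecture does not hold for all parameter values. Moreover, the bound $k_2$ for uniqueness and the bound $D+b$ for local stability cannot be raised uniformly in the remaining data. We do not claim that our conditions for global stability are necessary.

As in~\cite{NW}, global stability is deduced from the criterion of Li and Muldowney~\cite{LM}. There are two new ingredients. A one-sided Lyapunov function shows that, for small death rates, the growth rate never exceeds $D$ on the attractor, however large $\rho$ is. A polyhedral norm that varies with the biofilm thickness then yields decay for the second compound equation. Fixed polyhedral norms were applied to compound equations in~\cite{AAS}, and the technique of testing such norms on their vertices is known from~\cite{MP,BG}.

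Section~\ref{S2} reduces~\eqref{C} to three ordinary differential equations, and Section~\ref{S3} deals with washout. Sections~\ref{S4} and~\ref{S5} concern existence, uniqueness, and local stability of the persistence equilibrium. Uniform persistence follows in Section~\ref{S6} and global stability in Section~\ref{S7}. The compound estimates are deferred to Appendix~\ref{AppA}, and Appendix~\ref{AppB} contains the examples.

Our standing assumptions are the following:
\begin{subequations}\label{GA}
\begin{align}
&r:\R_+^2\to\R_+\ \text{is locally Lipschitz},\quad r(0,\cdot)=0,\quad r(S^*,0)>0,\\
&r\ \text{is nondecreasing in $c_1$ and nonincreasing in $c_2$},\\
&r\in{\rm C}^1(\mathcal U)\ \text{and}\ \partial_1r>0\ \text{on}\ \mathcal U:=\{c\in(0,\infty)^2\,;\,r(c)>0\},\\
&d\in{\rm C}^1(\R_+,\R_+),\quad d'\ge0,\quad d(h)>0\ \text{for}\ h>0 .
\end{align}
\end{subequations}
They are weaker than those of~\cite{NW}. In particular, they admit the nonsmooth kinetics~\eqref{kin} and do not require $\kappa_2>\kappa_1$.

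\section{Well-Posedness}\label{S2}

By~\eqref{Cc}, the function $\kappa_1c_1+\kappa_2c_2$ is constant in $z$. Writing $c_1(hy)=S_1-w(y)/\kappa_1$ and $c_2(hy)=S_2+w(y)/\kappa_2$, we arrive at
\begin{equation}\label{W}
-\partial_y^2w=h^2\hat r(w)\ \text{ in }(0,1),\qquad \partial_yw(0)=w(1)=0,
\end{equation}
where $\hat r(w):=r(S_1-w/\kappa_1,S_2+w/\kappa_2)$. The next result is a variant of \cite[Proposition~2.1]{NW}. The additional inequality $\partial_h(hR)\ge0$ will be used repeatedly.

\begin{prop}\label{P1}
Assume~\eqref{GA}. For $h\ge0$ and $S=(S_1,S_2)\in\R_+^2$, problem~\eqref{W} has a unique solution, and $0\le w\le\kappa_1S_1$. The function $R(h,S):=\int_0^1\hat r(w)\,\rd y$ is locally Lipschitz, positive if $r(S)>0$, and satisfies
\begin{equation}\label{R1}
0\le R(h,S)\le r(S)=R(0,S),\qquad (hR)^2\le2\kappa_1S_1r(S).
\end{equation}
On $(0,\infty)\times\mathcal U$ it is of class ${\rm C}^1$ with
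\begin{equation}\label{R2}
(\partial_{S_1}-\partial_{S_2})R>0,\qquad \partial_hR\le0\le\partial_h(hR).
\end{equation}
\end{prop}

\begin{proof}
The constants $0$ and $\kappa_1S_1$ are a sub- and a supersolution, which gives existence. Since $\hat r$ is nonincreasing, testing the difference of two equations with the difference of their solutions gives uniqueness and locally Lipschitz dependence. Integrating~\eqref{W}, once directly and once after multiplication by $\partial_yw$, we find
\begin{equation}\label{first}
h^2R=-\partial_yw(1),\qquad (hR)^2=2\int_0^{w(0)}\hat r(\omega)\,\rd\omega .
\end{equation}
The assertions up to~\eqref{R1} follow.

Let $h>0$ and $S\in\mathcal U$. As $w$ is nonincreasing, $\hat r(w)$ is smallest at $y=0$. If it vanished there, uniqueness for the initial value problem would make $w$ constant, hence zero, contrary to $r(S)>0$. The concentrations therefore stay in $\mathcal U$, and the Implicit Function Theorem yields ${\rm C}^1$-dependence.

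Both $v=\partial_hw$ and $v=(\partial_{S_1}-\partial_{S_2})w$ solve
\[
-\partial_y^2v-h^2\hat r'(w)v=F,\qquad\partial_yv(0)=v(1)=0,
\]
with $F=2hr>0$ and $F=h^2(\partial_1r-\partial_2r)>0$, respectively. Since $\hat r'<0$, the maximum principle gives $v\ge0$ and $\partial_yv(1)<0$. Now~\eqref{R2} follows from~\eqref{first} and $\partial_hR=\int_0^1\hat r'(w)\partial_hw\,\rd y$.
\end{proof}

Thus~\eqref{C} is a locally Lipschitz system that leaves $\R_+^4$ forward invariant. As in \cite[Theorem~2.2]{NW}, the function $W:=\beta h+(k_1+1)S_1+S_2+Q$ satisfies
\[
W'\le D(k_1+1)S^*-\min\{D,k_2,b\}W .
\]
Hence there are a compact, forward invariant absorbing set and a compact global attractor $\cA_0$. The attractor lies in the plane $\{S_1+S_2=S^*\}$, because $(S_1+S_2)'=D(S^*-S_1-S_2)$.

On this plane we use the variables $x:=\beta h$ and $s:=k_1S_1\in[0,s^*]$, where $s^*:=k_1S^*$. We write $d$ for $d(h)$ and set
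\begin{gather*}
f(s):=k_1r(S_1,S^*-S_1),\qquad g(x,s):=k_1R(h,S_1,S^*-S_1),\\
\phi(x):=d(h)x,\qquad \Delta(s):=\alpha+k_2-f(s).
\end{gather*}
Then~\eqref{C} becomes
\begin{equation}\label{RED}
x'=(g-b)x-\phi+\alpha Q,\qquad s'=D(s^*-s)-fQ-gx,\qquad Q'=\phi-\Delta Q .
\end{equation}
Let $s_0<s^*$ be the largest zero of $f$. On $[s_0,s^*]$, both $f$ and $g$ increase strictly with $s$, and $f(s^*)=\rho$. Moreover, $g$ is nonincreasing in $x$. The convex open set
\[
\cD:=\{(x,s,Q)\,;\,x>0,\ s_0<s<s^*,\ Q>0\}
\]
is forward invariant, and on $\cD$ system~\eqref{RED} is of class ${\rm C}^1$. With
\begin{gather*}
m:=\partial_x(gx),\qquad q:=\partial_x\phi,\qquad G:=x\,\partial_sg,\qquad P:=Q\,\partial_sf,\\
a:=m-b-q,\qquad L:=D+G+P,
\end{gather*}
its Jacobian is
\begin{equation}\label{J}
J=\begin{pmatrix}a&G&\alpha\\-m&-L&-f\\ q&P&-\Delta\end{pmatrix}.
\end{equation}
Proposition~\ref{P1} and~\eqref{GA} give
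\begin{equation}\label{signs}
0\le m\le g\le f,\qquad q=d+hd'(h)\ge d>0,\qquad G,P>0 .
\end{equation}

We shall often use the following fact. If a ${\rm C}^1$-function attains an extremum over a compact invariant set, then its derivative along the flow vanishes at that point.

\begin{lem}\label{Lint}
A compact invariant set of~\eqref{RED} that does not meet $\{x=Q=0\}$ is contained in $\cD$.
\end{lem}

\begin{proof}
On such a set, $x=0$ would imply $x'>0$, $Q=0$ would imply $Q'>0$, $s\le s_0$ would imply $s'>0$, and $s=s^*$ would imply $s'<0$. None of this can happen at an extremum of the respective variable.
\end{proof}

\section{The Washout Equilibrium}\label{S3}

The linear functional of \cite[Theorem~3.1]{NW} also settles the borderline cases.

\begin{thm}\label{Twash}
Assume~\eqref{GA}, $\min\{\rho,b\}\le k_2$, and $\lambda_+\le0$. Then the washout equilibrium is globally asymptotically stable in $\R_+^4$.
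\end{thm}

\begin{proof}
If $b\le k_2<\rho$, both column sums of $A_0$ are positive. Since $\lambda_+$ has a nonnegative eigenvector, this would force $\lambda_+>0$. Hence $\rho\le k_2$ and $\eta:=\Delta(s^*)/\alpha\ge1$. For $\ell:=\eta x+Q$ we obtain on $\cA_0$
\[
\ell'=\big[\eta(g-b)-(\eta-1)d\big]x+(f-\rho)Q\le(f-\rho)\ell-\frac{\det A_0}{\alpha}\,x\le(f-\rho)\ell .
\]
If $\ell$ had a positive maximum on $\cA_0$, then $s=s^*$ at that point. This would be a maximum of $s$ with $s'<0$, which is impossible. Thus $x=Q=0$ on $\cA_0$, and then $s=s^*$. The global attractor is therefore the washout equilibrium.
\end{proof}

\section{The Persistence Equilibrium}\label{S4}

We first specify what is meant by small death rates. Define $h_1,\bar h>0$ and $\underline S\in(0,S^*)$ by
\begin{equation}\label{bars}
\begin{gathered}
\beta d(h_1)h_1=(D+\alpha)k_1S^*,\qquad \bar h:=h_1+2k_1S^*/\beta,\\
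D(S^*-\underline S)=\beta\bar h\,r(\underline S,S^*-\underline S),
\end{gathered}
\end{equation}
and put $\underline g:=k_1R(\bar h,\underline S,S^*-\underline S)>0$. By monotonicity these numbers are well defined. They depend on neither $b$ nor $k_2$. Our condition is
\begin{equation}\label{N}
k_2\ge D\qquad\text{and}\qquad b+\frac{k_2-D}{\alpha+k_2-D}\,d(\bar h)<\underline g .
\end{equation}
For $k_2=D+b$ it is satisfied whenever
\begin{equation}\label{b0}
b\le b_0:=\frac{\alpha\,\underline g}{\alpha+d(\bar h)} .
\end{equation}

\begin{thm}\label{Teq}
Assume~\eqref{GA} and $\lambda_+>0$. Then~\eqref{C} has a persistence equilibrium. It is unique if $\rho\le k_2$ or if~\eqref{N} holds. Under~\eqref{N} it satisfies $f<D$.
\end{thm}

The proof uses the following a priori bounds, which explain~\eqref{bars}.

\begin{lem}\label{Lbounds}
Assume~\eqref{GA} and $k_2\ge D$. Then $h\le\bar h$ and $g\ge\underline g$ on every compact invariant subset of $\cD$.
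\end{lem}

\begin{proof}
We have
\begin{align}
(x+s+Q)'&=D(s^*-s)-bx-k_2Q,\label{mass}\\
(x+s)'&=D(s^*-s)+(\alpha-f)Q-bx-\phi .\label{mass2}
\end{align}
Let $x+s+Q$ be maximal at $X_1$ and $x+s$ at $X_2$. Then $Q(X_2)\le Q(X_1)$, and $Q(X_1)\le s^*$ by~\eqref{mass}. Hence~\eqref{mass2} gives $\phi\le(D+\alpha)s^*$, that is $x\le\beta h_1$, at $X_2$. Consequently, $x+s+Q\le\beta h_1+2s^*=\beta\bar h$ on the whole set.

At a minimum of $s$ we now get $D(s^*-s)=fQ+gx\le\beta\bar hf(s)$, so that $s\ge k_1\underline S$. The monotonicity of $g$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Teq}]
As in \cite[Section~4.1]{NW1}, we eliminate $Q=\phi/\Delta$. By~\eqref{mass}, persistence equilibria correspond to the solutions of
\begin{equation}\label{EQ}
g-b=d\Big(1-\frac{\alpha}{\Delta}\Big),\qquad D(s^*-s)=bx+\frac{k_2\phi(x)}{\Delta(s)}
\end{equation}
with $x>0$ and $\Delta>0$. Let $s_1:=\sup\{s\le s^*;\,\Delta(s)>0\}$. For $s\in[0,s_1)$ the second equation has a unique solution $x=\xi(s)>0$. The function $\xi$ is continuous and strictly decreasing, and $\xi(s)\to0$ as $s\to s_1$. It remains to find the zeros of
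\begin{equation}\label{H}
H(s):=\Big[g-b-d\Big(1-\frac{\alpha}{\Delta}\Big)\Big]_{x=\xi(s)} .
\end{equation}
Clearly $H(0)<0$. We claim that $H>0$ near $s_1$.

If $\Delta(s^*)>0$, the smaller eigenvalue of $A_0$ is negative, and $H(s)\to-\det A_0/\Delta(s^*)>0$. Otherwise $\Delta(s_1)=0$. If $d(0)>0$ or $s_1<s^*$, then
\[
\frac{d}{\Delta}=\frac{1}{k_2}\Big(\frac{D(s^*-s)}{\xi(s)}-b\Big)\longrightarrow\infty
\]
and so $H\to\infty$. In the remaining case $d(0)=\Delta(s^*)=0$ we have $\liminf H\ge\rho-b=\lambda_+>0$. This proves existence.

By Lemma~\ref{Lint}, all zeros of $H$ exceed $s_0$. On the interval $\{s\in(s_0,s_1);\,f(s)\le k_2\}$, the function $g(\xi(s),s)$ increases strictly, while $d$ and $1-\alpha/\Delta$ are nonnegative and nonincreasing. Hence at most one persistence equilibrium satisfies $f\le k_2$. This gives uniqueness for $\rho\le k_2$.

Under~\eqref{N}, Lemma~\ref{Lbounds} and~\eqref{EQ} show that every persistence equilibrium satisfies
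\[
d\Big(1-\frac\alpha\Delta\Big)=g-b>d\Big(1-\frac{\alpha}{\alpha+k_2-D}\Big).
\]
Thus $f<D\le k_2$, and uniqueness follows again.
\end{proof}

\section{Local Stability of the Persistence Equilibrium}\label{S5}

\begin{thm}\label{Tloc}
Assume~\eqref{GA}. Every persistence equilibrium at which
\begin{equation}\label{loc}
f\le k_2\qquad\text{and}\qquad f\le\max\{D+b,4\alpha\}
\end{equation}
is locally asymptotically stable for~\eqref{C}. In particular, the equilibrium of Theorem~\ref{Teq} is locally asymptotically stable if~\eqref{N} holds, or if~\eqref{loc} holds with $\rho$ in place of $f$.
\end{thm}

\begin{proof}
In the variables $(x,s,Q,S_1+S_2)$ the linearization is block triangular, with eigenvalues $-D$ and those of $J$. By~\eqref{EQ}, \eqref{signs}, and $\Delta\ge\alpha$,
\begin{equation}\label{AE}
\begin{aligned}
A&:=-a=(q-d)+(g-m)+\alpha d/\Delta>0,\\
E&:=A\Delta-\alpha q=(\Delta-\alpha)(q-d)+\Delta(g-m)\ge0 .
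\end{aligned}
\end{equation}
The characteristic polynomial $\lambda^3+\chi_1\lambda^2+\chi_2\lambda+\chi_3$ of $J$ has the positive coefficients
\begin{gather*}
\chi_1=A+\Delta+L,\qquad \chi_2=E+L(A+\Delta)+Gm+Pf,\\
\chi_3=LE+G(m\Delta+fq)+P(Af+\alpha m).
\end{gather*}
By the Routh--Hurwitz criterion we have to show that
\begin{equation}\label{RH}
\begin{aligned}
\chi_1\chi_2-\chi_3={}&(A+\Delta)(E+L\chi_1)+G\big[m(A+L)-fq\big]\\
&+P\big[f(\Delta+L)-\alpha m\big]
\end{aligned}
\end{equation}
is positive. The last bracket is nonnegative, and $L\chi_1>G(A+\Delta+D)$. It therefore suffices to prove
\begin{equation}\label{suff}
fq\le(A+\Delta)^2+DA+m(A+D).
\end{equation}
If $f\le4\alpha$, then $fq\le4A\Delta\le(A+\Delta)^2$ because $E\ge0$. If $f\le D+b$, then $q=A+m-b$ gives
\[
fq\le(D+b)(A+m-b)=DA+m(A+D)+(m-b)(b-A)-Db .
\]
For $m\ge b$ we have $(m-b)(b-A)\le Db$, since $m-b\le D$. For $m<b$ we have $(m-b)(b-A)\le A^2$, since $0<b-m\le A$. This proves~\eqref{suff}.
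\end{proof}

\section{Uniform Persistence}\label{S6}

Next we remove~\eqref{old1} from \cite[Theorem~6.1]{NW}. The functional $\ell$ below is taken from the proof given there. We denote the flow of~\eqref{RED} by $\pi_t$.

\begin{thm}\label{Tpers}
Assume~\eqref{GA} and $\lambda_+>0$. There is a compact, forward invariant set $\cK\subset\cD$ that absorbs every compact subset of $\cD$. The compact invariant set $\cA:=\bigcap_{t\ge0}\pi_t(\cK)$ contains the $\omega$-limit set of every solution of~\eqref{C} with $(h^0,Q^0)\ne(0,0)$.
\end{thm}

\begin{proof}
Such a solution has $h,Q>0$ for $t>0$. We may assume that it lies in the compact absorbing set $\mathcal B$ of Section~\ref{S2}. Put $\eta:=(\lambda_++\Delta(s^*))/\alpha\ge0$, so that $(\eta,1)A_0=\lambda_+(\eta,1)$. Then $\ell:=\eta x+Q$ satisfies
\begin{align*}
\ell'={}&\lambda_+\ell+\eta\big(k_1R-\rho-d+d(0)\big)x\\
&+\big(k_1r(S_1,S_2)-\rho\big)Q+\big(d-d(0)\big)x .
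\end{align*}
Hence $\ell'\ge-C\ell$ on $\mathcal B$ for some $C>0$, and $\ell'\ge\lambda_+\ell/2$ in an open neighborhood $\mathcal N$ of the washout equilibrium.

There are $\varepsilon,T>0$ such that any solution in $\mathcal B$ with $\ell\le\varepsilon$ on $[t-T,t]$ lies in $\mathcal N$ at time $t$. Otherwise, compactness would yield a bounded solution on $(-\infty,0]$ with $\ell\equiv0$ that ends outside $\mathcal N$. But $Q\equiv0$ implies $h\equiv0$, and boundedness then implies $(S_1,S_2)\equiv(S^*,0)$.

Thus, on any time interval where $\ell\le\varepsilon$, the function $\ell$ grows exponentially after the first $T$ units of time. It follows that $\ell\ge\varepsilon e^{-CT}$ eventually. The $\omega$-limit set therefore lies in the union $\cA_1$ of all complete orbits in $\mathcal B\cap\{\ell\ge\varepsilon e^{-CT}\}$. This union is a compact invariant subset of $\cA_0$, and $\cA_1\subset\cD$ by Lemma~\ref{Lint}.

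Choose an open set $\mathcal V\supset\cA_1$ with compact closure in $\cD$. By compactness, there is $T_1$ such that every orbit starting in $\overline{\mathcal V}$ visits $\mathcal V$ at some time in $[1,T_1]$. Then $\cK:=\bigcup_{0\le t\le T_1}\pi_t(\overline{\mathcal V})$ has the stated properties, and $\cA_1\subset\cA$.
\end{proof}

\section{Global Stability of the Persistence Equilibrium}\label{S7}

In two of the criteria below we assume
\begin{equation}\label{dlin}
d(h)\le hd'(h)\le2d(h),\qquad h>0 .
\end{equation}
This covers $d(h)=\delta h^n$ for $1\le n\le2$, and in particular linear detachment.

\begin{thm}\label{Tglob}
Assume~\eqref{GA}, $\lambda_+>0$, and one of the following conditions:
\begin{itemize}
\item[(a)] \eqref{dlin} and \eqref{N};
\item[(b)] \eqref{dlin} and $\rho\le\min\{D,k_2\}$;
\item[(c)] $5\rho\le4\min\{D,k_2\}$;
\item[(d)] $\rho\le\min\{k_2,D+b\}$ and $2\rho+(\rho-D)_+\le\alpha+k_2$.
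\end{itemize}
Then~\eqref{C} has a unique persistence equilibrium. It is locally asymptotically stable, and all solutions with $(h^0,Q^0)\neq(0,0)$ converge to it.
\end{thm}

Case (d) contains \cite[Theorem~7.1]{NW}. Indeed, \eqref{old1} implies $\lambda_+>0$ and $b<\rho$, so that~\eqref{old2} gives $3\rho<\alpha+k_2$. Case (a) and Theorem~\ref{Twash} yield the dichotomy announced in the introduction.

\begin{cor}\label{cor}
Assume~\eqref{GA}, $d(h)=\delta h$, $k_2=D+b$, and~\eqref{b0}. If $\lambda_+\le0$, the washout equilibrium is globally asymptotically stable. If $\lambda_+>0$, the conclusion of Theorem~\ref{Tglob} holds.
\end{cor}

The first step of the proof bounds the growth rate on $\cA$.

\begin{lem}\label{Lkey}
Assume~\eqref{GA}, $\lambda_+>0$, and~\eqref{N}. Then $f\le D$ on $\cA$.
\end{lem}

\begin{proof}
We may assume $\rho>D$. Let $s_D\in(s_0,s^*)$ satisfy $f(s_D)=D$, and set $\Psi(x):=g(x,s_D)x$. By~\eqref{signs}, $\vartheta:=\partial_x\Psi/D\in[0,1]$. With $\tilde\alpha:=\alpha+k_2-D\ge\alpha$ define
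\begin{align*}
U&:=s^*-s-Q-\Psi(x)/D,& Y&:=\tilde\alpha Q-\phi(x),\\
E_1&:=(f-D)Q,& E_2&:=gx-\Psi(x).
\end{align*}
Both $E_1$ and $E_2$ have the sign of $s-s_D$. From~\eqref{RED} we obtain
\begin{equation}\label{new}
\begin{aligned}
s'&=DU-E_1-E_2,\\
U'&=-DU+E_2+Y-\vartheta x',\\
Y'/\tilde\alpha&=E_1-Y-qx'/\tilde\alpha ,
\end{aligned}
\end{equation}
as well as
\[
x'=n+\frac{\alpha}{\tilde\alpha}Y,\qquad n:=\Big(g-b-\frac{k_2-D}{\tilde\alpha}\,d\Big)x .
\]
Lemma~\ref{Lbounds} and~\eqref{N} give $n>0$ on $\cA$. Hence $Y-\vartheta x'\le(1-\vartheta\alpha/\tilde\alpha)Y\le Y_+$, and $x'\ge n$ wherever $Y>0$. Along every orbit in $\cA$ we thus have, for almost all $t$,
\begin{subequations}\label{plus}
\begin{align}
\big((s-s_D)_+\big)'&\le DU_+-(E_1)_+-(E_2)_+,\label{plus1}\\
(U_+)'&\le-DU_++(E_2)_++Y_+,\label{plus2}\\
(Y_+)'/\tilde\alpha&\le(E_1)_+-Y_+-\mathbf 1_{\{Y>0\}}\,qn/\tilde\alpha .
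\end{align}
\end{subequations}
Adding these inequalities shows that
\[
V:=(s-s_D)_++U_++Y_+/\tilde\alpha\qquad\text{satisfies}\qquad V'\le-\mathbf 1_{\{Y>0\}}\,qn/\tilde\alpha .
\]

Consider the complete orbit that passes at $t=0$ through a maximum of $V$ over $\cA$. Along it, $V$ is constant for $t\le0$, and so $Y\le0$ for $t\le0$. For these times, the sum of \eqref{plus1} and \eqref{plus2} reads $0=V'\le-(E_1)_+$, whence $s\le s_D$. Then $V=U_+$, and~\eqref{plus2} gives $0=V'\le-DV$. Thus the maximum of $V$ is zero, and $s\le s_D$ on $\cA$.
\end{proof}

The second step concerns the second compound equation. The cross product of two solutions of the variational equation of~\eqref{RED} solves
\begin{equation}\label{M}
v'=Mv,\qquad M:=(\operatorname{tr}J)I-J^{\top}=\begin{pmatrix}-L-\Delta&m&-q\\-G&a-\Delta&-P\\-\alpha&f&a-L\end{pmatrix}.
\end{equation}
The second additive compound of $J$ is $J^{[2]}=OMO^{-1}$ for a constant signed permutation matrix $O$. Let $\Phi(t,X)$ be the fundamental matrix of~\eqref{M} along $\pi_t(X)$, with $\Phi(0,X)=I$.

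\begin{prop}\label{Pdecay}
Under the assumptions of Theorem~\ref{Tglob}, there are $C,\theta>0$ such that $|\Phi(t,X)|\le Ce^{-\theta t}$ for all $t\ge0$ and $X\in\cA$.
\end{prop}

The proof is given in Appendix~\ref{AppA}. We combine this estimate with the following result \cite[Theorem~3.5]{LM}.

\emph{Suppose that a ${\rm C}^1$-system with Jacobian $J$ on a simply connected open set $\cD$ has exactly one equilibrium, and that a compact set $\cK'\subset\cD$ absorbs all compact subsets of $\cD$. Suppose also that, for some nonsingular ${\rm C}^1$-matrix function $\mathsf P$ on $\cD$ and some Lozinski\u{\i} measure $\mathfrak m$,
\begin{equation}\label{LM}
\limsup_{t\to\infty}\,\sup_{X\in\cK'}\frac1t\int_0^t\mathfrak m\big(\dot{\mathsf P}\mathsf P^{-1}+\mathsf PJ^{[2]}\mathsf P^{-1}\big)\big(\pi_{t'}(X)\big)\,\rd t'<0,
\end{equation}
where the dot denotes the derivative along the flow. Then the equilibrium is globally asymptotically stable in $\cD$.}

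\begin{proof}[Proof of Theorem~\ref{Tglob}]
In all four cases, existence, uniqueness, and local stability follow from Theorems~\ref{Teq} and~\ref{Tloc}.

By Proposition~\ref{Pdecay}, there is $T>0$ such that $|\Phi(T,\cdot)|<1$ in the Euclidean operator norm on a neighborhood of $\cA$. For large $t_0$, this neighborhood contains the compact, forward invariant, absorbing set $\cK':=\pi_{t_0}(\cK)$. The matrix function
\[
\mathsf H(X):=\int_0^T\Phi(t,X)^{\top}\Phi(t,X)\,\rd t
\]
is continuous and positive definite on $\cD$. By the cocycle property of $\Phi$, it is differentiable along the flow, and
\[
\dot{\mathsf H}+M^{\top}\mathsf H+\mathsf HM=\Phi(T,\cdot)^{\top}\Phi(T,\cdot)-I .
\]
The right-hand side is continuous, and it is negative definite on $\cK'$.

Since the vector field is ${\rm C}^1$, Friedrichs' commutator lemma shows that mollification approximates both $\mathsf H$ and $\dot{\mathsf H}$ uniformly near $\cK'$. Joining a mollification to $I$ by a cut-off, we obtain a smooth, positive definite $\mathsf H_1$ on $\cD$ such that $\dot{\mathsf H}_1+M^{\top}\mathsf H_1+\mathsf H_1M$ is negative definite on $\cK'$. For $\mathsf P:=\mathsf H_1^{1/2}O^{-1}$, the matrix in~\eqref{LM} has the symmetric part
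\[
\tfrac12\mathsf H_1^{-1/2}\big(\dot{\mathsf H}_1+M^{\top}\mathsf H_1+\mathsf H_1M\big)\mathsf H_1^{-1/2}.
\]
Hence~\eqref{LM} holds for the Euclidean Lozinski\u{\i} measure.

The equilibrium is thus globally asymptotically stable for~\eqref{RED} in $\cD$. It then attracts compact sets uniformly, so it is the only point of the invariant set $\cA$. Theorem~\ref{Tpers} now gives the convergence of the solutions of~\eqref{C}.
\end{proof}

\appendix

\section{Proof of Proposition~\ref{Pdecay}}\label{AppA}

All computations take place along orbits in $\cA$, and all constants are independent of the orbit. We set
\[
\bar\rho:=\max_{\cA}f<\rho,\qquad \zeta:=b+d,\qquad \gamma:=x'/x,\qquad \gamma_0:=\min_{\cA}\alpha Q/x>0 .
\]
By~\eqref{RED} and~\eqref{signs},
\begin{equation}\label{gamma}
\gamma=m-\zeta+\gamma_1\qquad\text{with}\qquad\gamma_1:=g-m+\alpha Q/x\ge\gamma_0 .
\end{equation}

\medskip
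\noindent{\bf (i) A criterion.}
Let $v_1,v_2,v_3$ be the standard basis of $\R^3$, and let $v_4,\dots,v_N$ be further vectors. Let $\omega_1,\dots,\omega_N\ge1$ be weights. Vectors and weights may be uniformly bounded Lipschitz functions of $t$. Suppose that
\[
Mv_i-v_i'=\sum_jn_{ji}v_j
\]
with bounded measurable coefficients, and define the \emph{cost} of this expansion by
\[
\mathcal C_i:=\omega_i'+n_{ii}\omega_i+\sum_{j\ne i}|n_{ji}|\omega_j .
\]
Costs can be estimated term by term. In particular, a term $k(v_j-v_i)$ with $k\ge0$ contributes at most $k(\omega_j-\omega_i)$ to $\mathcal C_i$.

It suffices to find $\theta>0$ and a bounded, piecewise continuous function $\psi=\psi(x)$ such that
\begin{equation}\label{goal}
\mathcal C_i\le(\psi\gamma-\theta)\,\omega_i\qquad\text{for all $i$ and almost all $t$.}
\end{equation}
Indeed, let $y_j'=\sum_in_{ji}y_i$ with $y(0)=(v(0),0,\dots,0)$. Then $v=\sum_iy_iv_i$ solves~\eqref{M}, and $Z:=\sum_i\omega_i|y_i|$ satisfies $Z'\le(\psi\gamma-\theta)Z$. Moreover, $\int_0^t\psi\gamma\,\rd t=\int_{x(0)}^{x(t)}\psi(x)x^{-1}\rd x$ is bounded on $\cA$. The proposition follows.

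\medskip
\noindent{\bf (ii) The norm for cases (a)--(c).}
In these cases $\bar\rho\le\min\{D,k_2\}$; in case (a) this is Lemma~\ref{Lkey}. Rescaling time multiplies all rates by the same factor, so we may assume $\bar\rho=1$. Put $\sigma:=\min\{D,k_2\}-1\ge0$. At a maximum of $x+Q$ over $\cA$ we have $(g-b)x=(k_2-f)Q\ge0$. Thus
\[
0\le m\le f\le1,\qquad b\le1 .
\]
Let $\tau=\tau(t)\le1/2$ be a Lipschitz function that is either bounded away from zero or identically zero. We take $\omega_1=\omega_2=\omega_3=1$ and
\begin{gather*}
v_4=(0,1,1),\qquad v_5=(1,1,1),\qquad v_6=(-2\tau,1,1),\\
\omega_4=\omega_5=1+\tau,\qquad\omega_6=1+2\tau,
\end{gather*}
omitting $v_6$ if $\tau\equiv0$. We claim that there are expansions with $\mathcal C_i\le(\Lambda-\sigma)\omega_i$, where
\begin{equation}\label{Lam}
\begin{gathered}
\Lambda:=\max\Big\{m-b-1,\ a+\tau,\ \nu,\ -\frac{b+2\tau}{1+2\tau}\Big\}\ge-1,\\
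\nu:=a+\frac{\frac12(q-m)_++\tau'}{1+\tau}.
\end{gathered}
\end{equation}

Let $\Pi_1,\dots,\Pi_6$ map $(z_1,z_2,z_3)$ to
\[
(0,z_2-z_1,0),\ \ (0,z_2-z_3,0),\ \ (0,0,z_3-z_1),\ \ (0,0,z_3),\ \ (0,z_2,0),\ \ (0,z_2,z_3),
\]
respectively. Then
\begin{align*}
M={}&M_0-\sigma I+G(\Pi_1-I)+P(\Pi_2-I)+\alpha(\Pi_3-I)\\
&+(k_2-1-\sigma)(\Pi_4-I)+(D-1-\sigma)(\Pi_5-I)+\sigma(\Pi_6-I),
\end{align*}
where
\[
M_0:=\begin{pmatrix}f-2&m&-q\\0&a+f-1&0\\0&f&a-1\end{pmatrix}.
\]
By inspection, each $\Pi_lv_i$ has the form $kv_j$ with $|k|\omega_j\le\omega_i$. The six terms containing $\Pi_l-I$ have nonnegative coefficients, so their contribution to the costs is nonpositive. The term $-\sigma I$ contributes $-\sigma\omega_i$. It remains to bound the cost of $M_0v_i-v_i'$, including $\omega_i'$, by $\Lambda\omega_i$.

For $i=1,2,3,5$ we have
\begin{align*}
M_0v_1&=(f-2)v_1,&&\text{cost}\le-1,\\
M_0v_2&=(a-1)v_2+(f-m)v_4+mv_5,&&\text{cost}\le a+\tau,\\
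M_0v_3&=(a-1)v_3-qv_1,&&\text{cost}=m-b-1,\\
M_0v_5&=(a+f-1)v_5+(1-b)(v_4-v_5),&&\text{cost}\le(1+\tau)a+\tau'\le\nu\omega_5 .
\end{align*}

Next, $M_0v_4=(a+f-1)v_4+(m-q)v_1$. If $m\ge q$, we substitute $v_1=v_5-v_4$. If $m<q$ and $\tau>0$, we substitute $-v_1=(v_6-v_4)/(2\tau)$. In both cases the cost is at most $\nu\omega_4$. If $m<q$ and $\tau\equiv0$, we keep $v_1$, and the cost is at most $a+q-m=-b$.

Finally,
\[
M_0v_6-v_6'=(a+f-1)v_6+Bv_1,\qquad B:=m-q+2\tau(1+a)+2\tau' .
\]
If $B\le0$, the cost is at most $2\tau'+(1+2\tau)a-B=-b-2\tau$. If $B>0$, we substitute $v_1=(v_4-v_6)/(2\tau)$, and the cost is at most
\[
2\tau'+(1+2\tau)a-B/2\le(1+\tau)\nu-\tau\le\omega_6\max\{\nu,-1\}.
\]
This proves the claim.

\medskip
\noindent{\bf (iii) Cases (a) and (b).}
We choose
\[
\tau:=\min\{d,\tau_0\},\qquad\tau_0:=(\tfrac12-b)_+,\qquad\zeta_0:=b+\tau_0=\max\{b,\tfrac12\}.
\]
By~\eqref{dlin}, $e:=q-d$ satisfies $d\le e\le2d$. Note that $a=m-\zeta-e$.

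\emph{Suppose first that $\zeta<\zeta_0$.} Then $\zeta<1/2$, $\tau=d$, $\tau'=e\gamma$, and $e<1$. The first, second, and fourth entries of $\Lambda$ are at most $m-\zeta$. For the fourth this follows from $(b+2d)-\zeta(1+2d)=d(1-2\zeta)\ge0$. To estimate $\nu$, we use
\[
\tfrac12(d+e-m)_++em\le e(1+d),\qquad 0\le m\le1 .
\]
The left-hand side is convex in $m$. The inequality holds at $m=0$ because $d\le e$, and at $m=1$ because $d+e-1\le de$. Together with~\eqref{gamma} it gives
\[
\nu\le m-\zeta+\frac{e}{1+d}\,\gamma_1\le m-\zeta+\tfrac23\gamma_1 .
\]
Hence $\Lambda\le\gamma-\gamma_0/3$, and we set $\psi:=1$.

\emph{Suppose now that $\zeta\ge\zeta_0$.} Then $\tau=\tau_0$, and $\tau'=0$ for almost all such $t$. Since $q\ge2d$, we have $a+\tau\le m-2\zeta+\zeta_0$ and $\nu\le\max\{a,m/2-\zeta\}$. Also $(b+2\tau_0)/(1+2\tau_0)=\zeta_0$. Therefore
\[
\Lambda\le\Lambda_1(m):=\max\big\{m-b-1,\ m-2\zeta+\zeta_0,\ m/2-\zeta,\ -\zeta_0\big\},
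\]
where $\Lambda_1$ is convex and nondecreasing with $\Lambda_1(0)=-\zeta_0$.

If $\zeta<1$, we set $\psi:=\zeta_0/\zeta\in[1/2,1]$. Then $\Lambda_1(1)\le\psi(1-\zeta)$. Indeed, only the second entry of $\Lambda_1(1)$ can be positive, and
\[
\psi(1-\zeta)-(1-2\zeta+\zeta_0)=\frac{(\zeta-\zeta_0)(2\zeta-1)}{\zeta}\ge0 .
\]
Convexity now yields $\Lambda\le\psi(m-\zeta)\le\psi\gamma-\gamma_0/2$.

If $\zeta\ge1$, we set $\psi:=0$. Here $\zeta-\zeta_0\ge\min\{1/2,d\}$, so that
\[
\Lambda\le\Lambda_1(1)\le-\min\big\{b,\tfrac12,\min\nolimits_{\cA}d\big\}.
\]
Since $\zeta$ is an increasing function of $x$, we have established~\eqref{goal}.

\medskip
\noindent{\bf (iv) Case (c).}
Here $\sigma>1/4$. We take $\tau\equiv0$ and $\psi:=(1-\zeta)_+$. Since $\nu\le\max\{a,-b\}$ and $a\le m-\zeta$, we get
\[
\Lambda\le(m-\zeta)_+\le\psi m=\psi(m-\zeta)+\zeta(1-\zeta)_+\le\psi\gamma+\tfrac14 .
\]
Thus~\eqref{goal} holds with $\theta=\sigma-1/4$.

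\medskip
\noindent{\bf (v) Case (d).}
We return to the original time scale. We take $N=4$, $v_4=(1,1,0)$, and all weights equal to $1$, and we now set
\[
\sigma:=\min\{\alpha+k_2-2\bar\rho,\,k_2\}>(\bar\rho-D)_+ .
\]
The first and third columns of $M$ give $\mathcal C_1\le-D$ and $\mathcal C_3\le m-b-D$. Furthermore,
\begin{align*}
Mv_2&=(a-\Delta)v_2+m(v_4-v_2)+fv_3,\\
Mv_4&=(a-\Delta-G)v_4+(b+q-D-P)v_1+(f-\alpha)v_3 .
\end{align*}
If the coefficient of $v_1$ is negative, we substitute $-v_1=v_2-v_4$. Both $f-\Delta$ and $|f-\alpha|-\Delta$ are at most $-\sigma$. Hence $\mathcal C_2\le a-\sigma$ and $\mathcal C_4\le\max\{a,m-D\}-\sigma$. With $\varepsilon:=D+\min\{b,\sigma\}-\bar\rho>0$, all costs are therefore bounded by
\[
\Lambda_2:=\max\{-D,\ m-\bar\rho-\varepsilon,\ m-\zeta-\sigma\}.
\]

If $\zeta\ge\bar\rho$, then $\Lambda_2\le-\min\{D,\varepsilon,\sigma\}$, and we set $\psi:=0$. If $\zeta<\bar\rho$, we set $\psi:=\min\{1,D/\bar\rho\}$. Then
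\[
\psi\zeta\le D,\qquad m-\bar\rho\le\min\{0,m-\zeta\},\qquad(1-\psi)(m-\zeta)\le(\bar\rho-D)_+<\sigma,
\]
and so $\Lambda_2\le\psi(m-\zeta)\le\psi\gamma-\psi\gamma_0$. This gives~\eqref{goal} and completes the proof. \qed

\section{Examples}\label{AppB}

We first show that Theorems~\ref{Teq} and~\ref{Tloc} cannot be extended to all parameters with $\lambda_+>0$. The first example applies in particular to~\eqref{kin} with $k_2=D+b$.

\begin{prop}\label{Pthree}
Let $r$ satisfy~\eqref{GA}, and let $S^*,D,b,k_1,k_2,\kappa_1,\kappa_2$ be such that $\rho>\max\{b,k_2\}$. For every $\alpha>\rho-k_2$ there are $\beta,\delta>0$ such that, with $d(h)=\delta h$, we have $\lambda_+>0$ and~\eqref{C} has at least three persistence equilibria.
\end{prop}

\begin{proof}
We have $\lambda_+\ge\rho-b>0$, $\Delta(s^*)>0$, and $k:=\alpha/\Delta(s^*)-1>0$. By~\eqref{R1}, there is $h_a>0$ with $k_1R(h_a,S^*,0)<b/2$. Choose $\delta$ with $k\delta h_a<b/2$, and then $h_b>h_a$ with $k\delta h_b>b$.

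For fixed $h>0$ and small $\beta$, the equation $\xi(s)=\beta h$ has a solution $s$, and $s\to s^*$ as $\beta\to0$ by~\eqref{EQ}. At this point the function~\eqref{H} tends to $k_1R(h,S^*,0)-b+k\delta h$. The limit is negative for $h=h_a$ and positive for $h=h_b$. Since $\xi$ is decreasing, $H(0)<0$, and $H>0$ near $s^*$, the function $H$ changes sign at least three times for small $\beta$.
\end{proof}

\begin{prop}\label{Punst}
Let $D,b>0$ and $\rho>D+b$. There are data satisfying~\eqref{GA}, with these values of $D,b,\rho$, with constant $d$, and with $k_2>\rho$, for which the persistence equilibrium is unique and unstable. The same is true with linear $d$ if $\rho>b>0$ are given and $D$ is sufficiently small.
\end{prop}

\begin{proof}
Let $k_1=\kappa_1=1$ and $\kappa_2=2$. We start with the ${\rm C}^1$-kinetics $r_0(c):=\rho\big(1-(1-c_1)_+^2\big)$ and prescribe an equilibrium with $h=\varepsilon$ and $S_1=1$. Put $\alpha:=\varepsilon^2$ and $k_2:=\rho+\varepsilon-\varepsilon^2$. Then $f=\rho$, $P=0$, and $\Delta=\varepsilon$, while $g,m\to\rho$ as $\varepsilon\to0$.

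Since $c_1<1$ inside the biofilm, the proof of Proposition~\ref{P1} and Hopf's lemma give $\partial_{S_1}R>0$. Thus $G=\beta\varepsilon\,\partial_{S_1}R$ can be given any positive value, independent of $\varepsilon$, by the choice of $\beta$. The first equation of~\eqref{EQ} holds if $d(\varepsilon)=(g-b)/(1-\varepsilon)$, and we use the second to define $S^*>1$.

For constant $d$, \eqref{AE} gives $A,E\to0$ and $q\to\rho-b$. By~\eqref{RH},
\[
\chi_1\chi_2-\chi_3\longrightarrow G\rho\,(D+b+G-\rho),
\]
which is negative for $G=(\rho-D-b)/2$. For linear $d$ we have $A\to\rho-b$, $q\to2(\rho-b)$, and $E\to0$. The limit is then
\[
(\rho-b)L(\rho-b+L)+G\rho(L-\rho+b),\qquad L=D+G .
\]
At $D=0$ it equals $G[(2\rho-b)G-b(\rho-b)]$. Hence it is negative if first $G$ and then $D$ are chosen small.

Fix $\varepsilon$ small. In both cases $\chi_1\chi_2-\chi_3<0<\chi_3$, so $J$ is invertible and has an eigenvalue with positive real part. Now replace $r_0$ by a constant multiple of $r_0+\varepsilon_1c_1/(1+c_2)$, normalized by $r(S^*,0)=\rho$. This function satisfies~\eqref{GA}, and even $\partial_2r<0$ for $c_1>0$. For small $\varepsilon_1>0$ the equilibrium persists and remains unstable. Theorem~\ref{Twash} forces $\lambda_+>0$, and Theorem~\ref{Teq} gives uniqueness.
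\end{proof}

Finally, we evaluate our conditions for the data of \cite[Appendix~B]{NW}, that is, for~\eqref{kin} with
\begin{gather*}
\mu=2.6,\quad K=10^{-2},\quad\Gamma=1.503,\quad\delta=2280,\quad\beta=46.6,\quad S^*=1,\\
\kappa_1=8.2\cdot10^{-5},\quad\kappa_2=9.4\cdot10^{-5},\quad k_1=1.19\cdot10^{-4}.
\end{gather*}
Here $\rho\approx2.574$. Case~2 of that paper has $\alpha=1.3$, $D=5$, $b=0.005$, and $k_2=D+b$. It violates~\eqref{old2}, and convergence was observed there numerically. Theorem~\ref{Tglob}(b) proves it.

For the slower rates $\alpha=1$ and $D=2$, formula~\eqref{bars} gives $\bar h\approx6.307\cdot10^{-5}$, $d(\bar h)<0.144$, $\underline S\approx0.6035$, and $f(k_1\underline S)>0.032$. Replacing the denominator $K+c_1$ by $K+\underline S$ decreases the reaction term in~\eqref{W} and makes the problem linear. The comparison principle then yields
\[
\underline g\ge f(k_1\underline S)\,\frac{\tanh\Theta}{\Theta},\qquad \Theta^2:=\frac{\mu\bar h^2(\kappa_1^{-1}+\Gamma\kappa_2^{-1})}{k_1(K+\underline S)}<4 .
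\]
Hence $\underline g>0.015$ and $b_0>0.013$. Corollary~\ref{cor} thus applies to the baseline death rate $b=0.005$, although $\rho>k_2=2.005$.

\end{document}
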